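# Optimal performance of stimulated Raman adiabatic passage with a bounded counterdiabatic field in the presence of dissipation and Ornstein-Uhlenbeck dephasing

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the smallest error of population transfer across a lossy three-level system with Ornstein-Uhlenbeck noise in its energy levels, when the pump, Stokes and counterdiabatic fields are bounded. The result is exact to leading order for large pump-Stokes amplitude $\Omega_0$, at any fixed noise strength. The lower bound covers all pulse shapes, phases, detunings and durations, without assuming adiabatic evolution. It is attained by elliptic-function pulses whose mixing angle turns faster than the counterdiabatic field can compensate. We also prove that the sin-cos protocol is asymptotically the best superadiabatic protocol of bounded duration, that the elliptic pulses improve on it, and that the error of the Gaussian protocol cannot decay as any power of $\Omega_0$. In the worst case over the noise correlation time, the error is reduced from order $\Omega_0^{-1}$ to the optimal order $\Omega_0^{-3/2}$, with the same peak fields and a shorter duration.

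## I. Introduction

Stimulated Raman adiabatic passage (STIRAP) carries population from state $|1\rangle$ to state $|3\rangle$ along a dark superposition, which avoids the lossy intermediate state $|2\rangle$ [1]. Two errors compete in this process. A fast passage populates the intermediate state, while a slow one exposes the superposition to dephasing.

Counterdiabatic driving [2,3] removes the first error with a field coupling $|1\rangle$ and $|3\rangle$ directly. The resulting method, superadiabatic STIRAP (SA-STIRAP) [4], has been demonstrated in a superconducting circuit [5]. The direct coupling is usually weak, so its peak amplitude is an important resource, as emphasized recently in Ref. [6].

Dephasing in conventional STIRAP has been analyzed for Markovian noise [7] and for noise with a finite correlation time [8,9]. Blekos, Stefanatos and Paspalakis [10] simulated Gaussian and sin-cos SA-STIRAP under dissipation and Ornstein-Uhlenbeck noise. They found that both can perform well, that a longer delay helps the Gaussian protocol, and that intermediate correlation times are the most harmful at large amplitudes. Later work solved the optimal control problem with dissipation but no dephasing [11], and bounded from above the error of a given noisy protocol [12]. The closest results to ours are those of Wang *et al.* [13] and Luo *et al.* [14]. The latter write the leading-order error of a quasi-adiabatic transfer as a classical action, and minimize it for Markovian decoherence without a direct coupling. Their treatment does not cover arbitrary controls. This matters for colored noise, which fast modulation can partly refocus.

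In this article we find the asymptotically optimal error for the model of Ref. [10] over all bounded open-loop controls. The idea of minimizing an action is due to Refs. [13,14]. Our main step is to show that a suitable action bounds the error of every protocol. We then construct pulses attaining the bound and compare them with SA-STIRAP. All results are analytical.

Section II introduces the protocols. Section III derives the optimal performance and makes the comparison, and Sec. IV concludes. The error estimate for the new pulses is proved in the Appendix.

## II. Transfer protocols in the absence of dissipation and dephasing

With $\hbar=1$, the control Hamiltonian is

$$
H_c(t)=\frac12\begin{pmatrix}\Delta_1&\Omega_p&i\Omega_d\\ \Omega_p^*&\Delta_2&\Omega_s^*\\ -i\Omega_d^*&\Omega_s&\Delta_3\end{pmatrix}. \tag{1}
$$

We call a protocol *admissible* if these entries are deterministic, piecewise continuous functions on a finite interval $[t_i,t_f]$ and

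$$
\Omega(t)\equiv\sqrt{|\Omega_p|^2+|\Omega_s|^2}\le\Omega_0,\qquad |\Omega_d|\le u. \tag{2}
$$

The duration, the phases and the real detunings $\Delta_j$ are unrestricted. The case $u=0$ describes a system with no direct coupling.

For real resonant pulses we write $\Omega_p=\Omega\sin\theta$, $\Omega_s=\Omega\cos\theta$ and $\phi=2\theta$. The dark and bright states are

$$
|D\rangle=\cos\theta|1\rangle-\sin\theta|3\rangle,\qquad |B\rangle=\sin\theta|1\rangle+\cos\theta|3\rangle .
$$

In SA-STIRAP the angle $\phi$ goes from $0$ to $\pi$ and $\Omega_d=\dot\phi$, so that $|D\rangle$ solves the Schrödinger equation exactly. Ref. [10] considers two such protocols. The sin-cos protocol has $\Omega=\Omega_0$ and $\dot\phi=\pi/T$. The Gaussian protocol is

$$
\Omega_{p,s}=\Omega_0e^{-(t\mp\tau)^2/T^2},\qquad \Omega_d=\frac{4\tau}{T^2}\operatorname{sech}\frac{4\tau t}{T^2}. \tag{3}
$$

We will use instead the following family, with parameter $\lambda\ge0$:

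$$
\Omega=\Omega_0,\qquad \Omega_d=u,\qquad \dot\phi=\sqrt{u^2+\lambda^2\sin^2\phi}. \tag{4}
$$

Put $\omega=\sqrt{u^2+\lambda^2}$, assumed positive. In terms of the Jacobi function of modulus $\lambda/\omega$, the pulses are

$$
\Omega_{p,s}(t)=\Omega_0\sqrt{\frac{1\pm\operatorname{sn}\omega t}{2}},\qquad |t|\le \frac{\mathsf K}{\omega}. \tag{5}
$$

Here and below, $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of this modulus. For $\lambda=0$ we recover the sin-cos protocol with $T=\pi/u$, and for $\lambda>0$ the duration is shorter. For $u=0$, $\operatorname{sn}$ becomes $\tanh$, which gives a known pulse shape [15]. In that case we truncate the pulses as specified in the Appendix.

## III. Optimal performance under dissipation and Ornstein-Uhlenbeck dephasing

As in Ref. [10], the total Hamiltonian is

$$
H=H_c+V-\frac{i\Gamma}{2}P,\qquad V=\frac\sigma2\sum_{j=1}^3x_j(t)|j\rangle\langle j|,\qquad P=|2\rangle\langle2|. \tag{6}
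$$

The $x_j$ are independent stationary Ornstein-Uhlenbeck processes with zero mean and correlation $e^{-|t-t'|/\tau_c}$. We take $\sigma,\Gamma>0$. The system starts in $|1\rangle$, and the fidelity is $F=\mathbb E|\langle3|\psi(t_f)\rangle|^2$.

Let $\gamma=1/\tau_c$, $\gamma'=\gamma+\Gamma/2$ and

$$
W^2=\Omega_0^2+4\gamma\gamma',\qquad \Lambda=\frac{\sigma^2\gamma'}{W^2},\qquad \kappa=\Omega_0\sqrt{\frac\Lambda\Gamma}. \tag{7}
$$

With $Q(\phi)=\sqrt{u^2+\lambda^2\sin^2\phi}-u$, define

$$
S(\lambda)=\frac{2\Gamma}{\Omega_0^2}\int_0^\pi Q\,d\phi=\frac{2\Gamma}{\Omega_0^2}\,(2\omega\mathsf E-\pi u). \tag{8}
$$

Since $\lambda^2\sin^2\phi/(2\omega)\le Q\le\lambda^2\sin\phi/(\omega+u)$, we have

$$
\frac{\pi\Gamma\lambda^2}{2\Omega_0^2\,\omega}\le S(\lambda)\le\frac{4\Gamma\lambda^2}{\Omega_0^2(\omega+u)}. \tag{9}
$$

Corrections are measured by

$$
\eta=\Sigma+\frac{\sigma+\omega}{\Omega_0}\sqrt{1+\Gamma\tau_c+\frac{\omega+\sigma^2\tau_c}{\Gamma}},\qquad \Sigma^2=\frac{\Gamma(\kappa^2+\lambda^2)}{\Omega_0^2\,\omega}. \tag{10}
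$$

We fix any $M>0$ and assume $\Gamma\le M\Omega_0$. The constants $C$, and those implicit in $\lesssim$, depend only on $M$.

**Main result.** *Set $\lambda=\kappa$ and $S=S(\kappa)$, and suppose $\eta\le1$. Every admissible protocol satisfies*

$$
1-F\ge(1-C\eta^{2/3})\,S, \tag{11}
$$

*while the protocol (4) satisfies*

$$
1-F\le(1+C\eta)\,S. \tag{12}
$$

If $\Omega_0\to\infty$ with the other parameters fixed, then $\eta=O(\Omega_0^{-1})$ and $\kappa^2\to\sigma^2[1/2+1/(\Gamma\tau_c)]$. Moreover, $\Lambda=O(\Omega_0^{-1})$ uniformly in $\tau_c$. Hence $\eta=O(\Omega_0^{-1/4})$ uniformly for $0<\tau_c\le\tau_m$, with any fixed $\tau_m$. We also have $\eta\to0$ when $\sigma,u\to0$ at fixed amplitude. In all these limits, $S$ is the optimal error to leading order.

For $u=0$ we obtain $S=4\sqrt{\Gamma\Lambda}/\Omega_0$. In the Markovian limit $\Lambda\simeq\sigma^2\tau_c/4$, this agrees with the quasi-adiabatic optimum of Ref. [14].

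### A. Relations obeyed by every protocol

Let $R(t,x)$ be the average of $|\psi\rangle\langle\psi|$ conditioned on $x(t)=x$. It obeys Kubo's stochastic Liouville equation [16],

$$
\dot R=-i[H_c+V,R]-\frac\Gamma2\{P,R\}-\gamma NR,\qquad N=\sum_j(x_j\partial_j-\partial_j^2). \tag{13}
$$

We use the inner product $\langle R,R'\rangle=\mathbb E\operatorname{tr}R^\dagger R'$, with $x$ standard Gaussian. The operator $N$ is self-adjoint and equals $n$ on Hermite polynomials of degree $n$.

The conditioned past of the noise is $e^{-\gamma(t-t')}x$ plus a process independent of $x$, and the propagators are contractions. Therefore $R$ has bounded $x$-derivatives of every order, which justifies the operations below.

Write $\delta=1-F$. The commutator in Eq. (13) preserves $\|R\|$, and $F\le\|R(t_f)\|$. Thus

$$
\int\left(\gamma\langle R,NR\rangle+\Gamma\|PR\|^2\right)dt=\frac{1-\|R(t_f)\|^2}{2}\le\delta, \tag{14}
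$$

and $\|R(t)\|^2\ge1-2\delta$ at all times.

Put $\xi=(x_1-x_3)/\sqrt2$ and $s=\sigma/\sqrt2$. Let $R_0,R_1,R_2$ be the coefficients of $R$ along the orthonormal functions $1$, $\xi$, $(\xi^2-1)/\sqrt2$. Let $\mathbf r_n$ be the Bloch vector of the block of $R_n$ on $|1\rangle,|3\rangle$, and let $w_n=((R_n)_{12},(R_n)_{32})^T$. Projecting Eq. (13) gives, without truncation,

$$
\begin{aligned}
\dot{\mathbf r}_0&=\mathbf b\times\mathbf r_0+s\,\hat z\times\mathbf r_1+\mathbf f_0,\\
\dot{\mathbf r}_1&=\mathbf b\times\mathbf r_1+s\,\hat z\times(\mathbf r_0+\sqrt2\,\mathbf r_2)+\mathbf g,\qquad \mathbf g=\mathbf f_1-\gamma\mathbf r_1 .
\end{aligned}\tag{15}
$$

The field $\mathbf b$ comes from the same block of $H_c$, and its transverse part has length $|\Omega_d|$. The forces are $\mathbf f_n=\operatorname{Im}[w_n^\dagger\hat{\boldsymbol\sigma}(\Omega_p,\Omega_s)^T]$, with $\hat{\boldsymbol\sigma}$ the Pauli matrices. In particular, $|\mathbf f_n|\le\Omega(t)|w_n|$.

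The integrand in Eq. (14) is at least $\Gamma|w_0|^2+2\gamma'|w_1|^2+\gamma|\mathbf r_1|^2/2$. By the Cauchy-Schwarz inequality,

$$
|\mathbf g|^2\le\left(\frac{\Omega_0^2}{2\gamma'}+2\gamma\right)\left(2\gamma'|w_1|^2+\frac\gamma2|\mathbf r_1|^2\right).
$$

The first factor equals $s^2/\Lambda$, so

$$
\int\left(\frac{\Gamma}{\Omega_0^2}|\mathbf f_0|^2+\frac{\Lambda}{s^2}|\mathbf g|^2\right)dt\le\delta. \tag{16}
$$

Next consider $y=\|R-R_0\|$ and $p=(R_0)_{22}$, which both vanish initially. Note that $|\mathbf r_1|^2+|\mathbf r_2|^2\le2y^2$. Equation (14) gives $\gamma\int y^2dt\le\delta$, and the total population loss gives $\Gamma\int p\,dt\le\delta$.

Since $\|[V,R_0]\|\le s$, Eq. (13) implies $d(y^2)/dt\le2sy$. Positivity of $R_0$ gives $|w_0|^2\le p(1-p)$, and hence $\dot p\le\Omega_0\sqrt p$. Integrating the derivatives of $y^3$ and $p^{3/2}$, we find

$$
\int y^2dt\le\frac\delta\gamma,\qquad y^3\le\frac{3s\delta}{\gamma},\qquad p^{3/2}\le\frac{3\Omega_0\delta}{2\Gamma}. \tag{17}
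$$

Furthermore, $\|R\|^2-y^2=\operatorname{tr}R_0^2\le(1+|\mathbf r_0|^2)/2+2p$, so

$$
1\ge|\mathbf r_0|^2\ge1-4\delta-2y^2-4p. \tag{18}
$$

Finally, let $\ell=|\hat z\times\mathbf r_0|$ be the mean coherence. To relate it to $\mathbf g$ we use a mixed term, a device familiar from hypocoercivity [17]. For $J=\hat z\cdot(\mathbf r_0\times\mathbf r_1)$, Eq. (15) gives

$$
\begin{aligned}
\dot J={}&s\ell^2+(\mathbf g+\sqrt2\,s\,\hat z\times\mathbf r_2)\cdot(\hat z\times\mathbf r_0)-s|\hat z\times\mathbf r_1|^2\\
&+\hat z\cdot\left[\mathbf f_0\times\mathbf r_1+\mathbf b\times(\mathbf r_0\times\mathbf r_1)\right].
\end{aligned}
$$

The unrestricted component $b_z$ drops out, and $|J|\le\sqrt2\,y$. Let $\|\cdot\|_I$ denote the $L^2$ norm over a time interval $I$. Integration yields

$$
s\|\ell\|_I^2\le\|\ell\|_I\|\mathbf g\|_I+C\left[\max y+\int_I(\sigma\ell+u+\sigma y+|\mathbf f_0|)\,y\,dt\right]. \tag{19}
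$$

Sustaining a coherence therefore requires a force $\mathbf g$, and by Eq. (16) this force costs fidelity.

### B. Lower bound on the error

We now prove Eq. (11), with $\lambda=\kappa$. We may assume that $\delta\le S$. By enlarging $C$, we may also assume that $\eta$ is below a small absolute constant. Equation (9) gives

$$
\delta\le\frac{4\Lambda}{\omega}\le\min\left(2\eta^2,\frac{4\Gamma\omega}{\Omega_0^2}\right),\qquad \frac{\Lambda}{\omega}\le S.
$$

Let $\zeta=\min(1,\sigma/\omega)$. Then $\Lambda/\gamma\le(1+\Gamma\tau_c)\sigma^2/\Omega_0^2\le\eta^2\zeta^2$. On any interval, Eqs. (16)–(18) now imply

$$
\begin{gathered}
\|y\|_I\lesssim\frac{\eta\zeta}{\sqrt\omega},\qquad \max y\lesssim\eta^{2/3}\zeta,\qquad 1-|\mathbf r_0|\lesssim\eta^{2/3},\\
\|\mathbf f_0\|_I\le2\sqrt\omega,\qquad \|\mathbf g\|_I\le\frac{2s}{\sqrt\omega}.
\end{gathered}\tag{20}
$$

For the second estimate we used both $y^3\lesssim\eta^2(\sigma/\omega)^3$ and $y^3\lesssim\Gamma\tau_c\sigma\omega/\Omega_0^2\le\eta^2$. For the third we used $p^{3/2}\le6\omega/\Omega_0$.

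In this subsection, let $\phi$ denote the polar angle of $\mathbf r_0$. It starts at zero. It ends within $C\eta$ of $\pi$, because $r_{0z}(t_f)\le2\delta-1$. Put $\beta=\eta^{1/3}$. There is then an interval $I$ on which $\phi$ goes from $\beta$ to $\pi-\beta$ and stays between these values.

On $I$ we have $\ell\gtrsim\beta$, so $u\lesssim u\ell/\beta$. Inserting this and Eq. (20) in Eq. (19), we get

$$
\|\ell\|_I^2\le\|\ell\|_I\left(\frac{\|\mathbf g\|_I}{s}+\frac{C\eta^{2/3}}{\sqrt\omega}\right)+\frac{C\eta^{2/3}}{\omega}.
$$

An inequality $z^2\le Az+B$ implies $z^2\le A^2+2B$. Since $\ell=|\mathbf r_0|\sin\phi$, it follows that

$$
\Lambda\|\sin\phi\|_I^2\le\frac{\Lambda}{s^2}\|\mathbf g\|_I^2+C\eta^{2/3}S. \tag{21}
$$

The first line of Eq. (15) limits the angular velocity,

$$
(\dot\phi-u)_+\le\frac{|\mathbf f_0|+\sigma y}{|\mathbf r_0|},
$$

where the subscript denotes the positive part. By Eq. (17), $\Gamma\sigma^2\|y\|_I^2/\Omega_0^2\le\eta^2S$. Hence

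$$
\frac{\Gamma}{\Omega_0^2}\|(\dot\phi-u)_+\|_I^2\le\frac{\Gamma}{\Omega_0^2}\|\mathbf f_0\|_I^2+C\eta^{2/3}S. \tag{22}
$$

Adding Eqs. (21) and (22) and using Eq. (16), we arrive at

$$
\delta+C\eta^{2/3}S\ge\frac{\Gamma}{\Omega_0^2}\int_I\left[(\dot\phi-u)_+^2+\kappa^2\sin^2\phi\right]dt. \tag{23}
$$

We finish by completing a square, as in Bogomolny's bound [18]. Since $Q\ge0$, we have $(\dot\phi-u)_+^2\ge2Q(\dot\phi-u)-Q^2$. Also, $Q^2+2uQ=\kappa^2\sin^2\phi$. The integrand in Eq. (23) is therefore at least $2Q\dot\phi$, and the right-hand side is at least

$$
\frac{2\Gamma}{\Omega_0^2}\int_\beta^{\pi-\beta}Q\,d\phi\ge S-\frac{2\beta^2\Lambda}{\omega}\ge(1-2\eta^{2/3})S .
$$

This proves Eq. (11).

### C. Performance of the elliptic pulses

The Appendix shows that every member of the family (4) satisfies

$$
\sqrt{1-F}\le\sqrt{\mathcal A}+C\eta\Sigma,\qquad \mathcal A=\int\left[\frac{\Gamma}{\Omega_0^2}(\dot\phi-u)^2+\Lambda\sin^2\phi\right]dt. \tag{24}
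$$

Along Eq. (4) we have $(\dot\phi-u)^2+\lambda^2\sin^2\phi=2Q\dot\phi$. For $\lambda\ge\kappa$ this gives $\mathcal A\le S(\lambda)$, while Eq. (9) gives $\Sigma^2\le4S(\lambda)/\pi$. Thus

$$
1-F\le(1+C\eta)^2S(\lambda),\qquad \lambda\ge\kappa. \tag{25}
$$

Taking $\lambda=\kappa$ proves Eq. (12).

Equation (24) also shows why exact counterdiabatic driving can be improved. Raising $\dot\phi$ above $u$ reduces the dephasing term linearly in the excess speed, whereas the dissipation grows only quadratically.

### D. Comparison with SA-STIRAP

We now fix $\sigma,\Gamma,u>0$, let $\Omega_0\to\infty$, and allow the constants in $O(\cdot)$ to depend on the fixed parameters.

*The sin-cos protocol.* Fix $\tau_m$ and a maximal duration $t_m\ge\pi/u$. Uniformly for $\tau_c\le\tau_m$, every admissible SA-STIRAP protocol of duration at most $t_m$ obeys

$$
1-F\ge\left[1-O(\Omega_0^{-1/2})\right]\frac{\pi\Lambda}{2u}, \tag{26}
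$$

and the sin-cos protocol with $T=\pi/u$ attains this value to the same accuracy.

The second statement is Eq. (24) with $\lambda=0$, for which $\mathcal A=\pi\Lambda/(2u)$, $\Sigma^2=\Lambda/u$ and $\eta=O(\Omega_0^{-1/2})$.

For the first statement, assume $\delta\le\pi\Lambda/(2u)$ and take $I=[t_i,t_f]$. Equations (16) and (17) give $\|y\|_I=O(\Omega_0^{-1})$, $\max y=O(\Omega_0^{-2/3})$ and $\|\mathbf f_0\|_I=O(\Omega_0^{1/2})$. Equations (16) and (19) then give

$$
\|\ell\|_I^2\le\delta/\Lambda+O(\Omega_0^{-1/2}).
$$

The matrix $R_0$ obeys the noiseless, contractive evolution with a source of norm $O(y)$, and $|D\rangle\langle D|$ obeys it with no source. Hence $\ell=|\sin2\theta|+O(\Omega_0^{-1})$. Finally, $|2\dot\theta|\le u$ implies $\int\sin^22\theta\,dt\ge\pi/(2u)$, which proves Eq. (26).

Since $Q<\kappa^2\sin^2\phi/(2u)$ for $0<\phi<\pi$, we always have $S<\pi\Lambda/(2u)$. By Eq. (9), the ratio of the two leading errors is also at least $\pi\kappa/(8u)$, which is large when the direct coupling is weak.

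*The Gaussian protocol.* Fix $T,\tau,\tau_c>0$ and let $t_*=-\tau-T\sqrt{\ln\Omega_0T}$, the time at which the Stokes pulse rises to $1/T$. If the pulses (3) are applied on any window containing $I=[t_*-T,t_*]$, then for large $\Omega_0$

$$
1-F\ge c\,\exp\left(-\frac{8\tau}{T}\sqrt{\ln\Omega_0T}\right), \tag{27}
$$

with $c>0$ independent of $\Omega_0$ and of the window.

To see this, note that $\Omega_p=\Omega_se^{4\tau t/T^2}$. The areas of $\Omega_p$ and $\Omega_d$ before $t_*$ tend to zero, so $r_{0z}\ge1/2$ on $I$. On the same interval, $\Omega(t)\le\sqrt2/T$. By Eq. (14), the vectors $\mathbf f_0,\mathbf g,\mathbf r_1,\mathbf r_2$ are then $O(\sqrt\delta)$ in $L^2(I)$. In this norm Eq. (15) reads

$$
\dot r_{0x}=-\Omega_dr_{0z}+O(\sqrt\delta),\qquad \dot r_{1y}=s\,r_{0x}+O(\sqrt\delta).
$$

Take a smooth bump $\chi\ge0$ of fixed shape supported inside $I$. Two integrations by parts give

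$$
\int\chi\,\Omega_dr_{0z}\,dt=-\frac1s\int\ddot\chi\,r_{1y}\,dt+O(\sqrt\delta)=O(\sqrt\delta).
$$

Thus $\min_I\Omega_d=O(\sqrt\delta)$, which is Eq. (27). The error arises because the tail of the counterdiabatic pulse creates coherence before the pump and Stokes fields can protect it. The bound decreases with the delay, in line with the trend reported in Ref. [10].

*Unknown correlation time.* For $\Omega_0>\Gamma$, the rate $\Lambda=\sigma^2/(\Omega_0^2/\gamma'+4\gamma'-2\Gamma)$ is largest at

$$
\tau_c^*=\frac{2}{\Omega_0-\Gamma},\qquad \Lambda_*=\frac{\sigma^2}{4\Omega_0-2\Gamma}. \tag{28}
$$

The sensitivity to intermediate correlation times seen in Refs. [8,10] therefore persists under optimal control. The corresponding value of $\kappa$ is $\kappa_*\simeq(\sigma/2)\sqrt{\Omega_0/\Gamma}$, and $S(\kappa_*)\simeq4\Gamma\kappa_*/\Omega_0^2$.

Apply Eq. (11) at $\tau_c^*$, and Eq. (25) with $\lambda=\kappa_*$ at every $\tau_c\le\tau_m$. In both cases $\eta=O(\Omega_0^{-1/4})$, so

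$$
\inf_{\text{admissible}}\ \sup_{\tau_c\le\tau_m}(1-F)=[1+o(1)]\,\frac{2\sigma\sqrt\Gamma}{\Omega_0^{3/2}}. \tag{29}
$$

A single protocol, designed without knowledge of $\tau_c$, attains this limit. For SA-STIRAP of duration at most $t_m$, Eq. (26) and its attainment give instead

$$
\inf_{\text{SA-STIRAP}}\ \sup_{\tau_c\le\tau_m}(1-F)=[1+o(1)]\,\frac{\pi\sigma^2}{8u\,\Omega_0}. \tag{30}
$$

## IV. Conclusion

We obtained the leading-order optimal error of three-level population transfer under dissipation and Ornstein-Uhlenbeck dephasing, over all bounded open-loop controls, together with explicit pulses attaining it. At large amplitudes these pulses outperform both protocols of Ref. [10], and they improve the exponent of the worst-case error from $1$ to $3/2$.

The results require $\Gamma>0$ and small $\eta$, and we have not evaluated the constants $C$. For example, at $\sigma=5/T$, $\Gamma=1/T$, $\tau_c=0.08T$, $\Omega_0=60/T$ and $u=\pi/T$, the leading terms are $\pi\Lambda/(2u)\approx0.038$ and $S<0.016$. Since $\eta$ is of order one there, these values are only indicative. The optimum at small and moderate amplitudes under such strong noise is not determined here.

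## Appendix: Notes on the error estimate

We prove Eq. (24), first for $u>0$. We pass to the moving basis $|D\rangle,|B\rangle,|2\rangle$ and remove the global phase generated by $\langle D|V|D\rangle$. The Hermitian part of the Hamiltonian becomes

$$
\tilde H=\begin{pmatrix}0&m^*&0\\ m&v_B&\Omega_0/2\\ 0&\Omega_0/2&v_2\end{pmatrix},\qquad m=\frac i2(\dot\phi-u)+\frac s2\,\xi\sin\phi,
$$

where $v_B=-s\xi\cos\phi$ and $v_2=\sigma(x_2-x_1\cos^2\theta-x_3\sin^2\theta)/2$.

Let $\Psi=(d,q)$ be the amplitude vector averaged conditionally on $x(t)=x$, with $d$ its dark component. As in Eq. (13),

$$
\dot\Psi=-(i\tilde H+\mathcal D)\Psi,\qquad \mathcal D=\gamma N+\Gamma P/2 .
$$

Introduce the seminorm

$$
\mathcal M[\Psi]^2=\|q(t_f)\|^2+2\int\langle\Psi,\mathcal D\Psi\rangle\,dt .
$$

Jensen's inequality and the decay law of $\|\Psi\|^2$ give

$$
F\ge\|d(t_f)\|^2=1-\mathcal M[\Psi]^2. \tag{A1}
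$$

*Approximate solution.* Let $v=\operatorname{diag}(v_B,v_2)$, and write the lower $2\times2$ block of $i\tilde H+\mathcal D$ as $G+iv$. From here on, a numerical subscript on $G,m,X,Y$ denotes the Hermite degree. We have

$$
G_n^{-1}=\frac{2}{\Omega_0^2+4n\gamma(n\gamma+\Gamma/2)}\begin{pmatrix}2n\gamma+\Gamma&-i\Omega_0\\-i\Omega_0&2n\gamma\end{pmatrix}. \tag{A2}
$$

Thus $\|G_0^{-1}\|\lesssim1/\Omega_0$, and $\|G_n^{-1}\|\lesssim1/W$ for $n=1,2$. Define

$$
X=-iG^{-1}(m,0)^T,\qquad Y=-G^{-1}(\dot X+ivX).
$$

The coupling $m$ vanishes at both endpoints, and so does $X$. Moreover, $2\langle X,\mathcal DX\rangle=2\sum_n\|m_n\|^2(G_n^{-1})_{11}$ is exactly the integrand of $\mathcal A$. Therefore

$$
\mathcal M[(1,X)]^2=\mathcal A. \tag{A3}
$$

*Sizes of the terms.* Put

$$
a=\frac{\sigma+\omega}{\Omega_0},\qquad k=\frac{\sqrt{\kappa^2+\lambda^2}}{\Omega_0},\qquad j=\frac\sigma W,\qquad h=\frac{\dot\phi}{\omega}.
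$$

Then $\Sigma=k\sqrt{\Gamma/\omega}$, $\gamma'j^2=\Lambda\le\Gamma k^2$ and $j\le\sqrt2\,k$. Also, $\sin\phi\le h\le1$ and $\int h\,dt=\pi/\omega$.

We have $\|m_0\|\lesssim\lambda h$ and $\|m_1\|\lesssim\sigma h$. Since $\ddot\phi=\lambda^2\sin\phi\cos\phi$, each of the first two time derivatives multiplies these bounds by $\omega$. Multiplication by $v$ or $m_1$ changes the degree by $\pm1$ and has norm $\lesssim\sigma$ on polynomials of degree at most two. For $\dot v$ the bound is $\sigma\omega$. It follows that

$$
\begin{gathered}
\|X_0\|\lesssim\frac{\lambda h}{\Omega_0},\qquad \|X_1\|\lesssim jh,\\
\|Y_0\|\lesssim akh,\qquad \|Y_1\|\lesssim\frac{\omega jh}{\Omega_0},\qquad \|Y_2\|\lesssim\frac{\sigma jh}{\Omega_0},\qquad \|\dot Y\|\lesssim\omega akh .
\end{gathered}
$$

In particular $\langle Y,\mathcal DY\rangle\lesssim\Gamma a^2k^2h^2$. Using $ak=a\Sigma\sqrt{\omega/\Gamma}$, we get

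$$
\mathcal M[(0,Y)]\lesssim ak+a\Sigma\lesssim\eta\Sigma. \tag{A4}
$$

*Remainder.* The difference $e=(1,X+Y)-\Psi$ starts from $(0,Y(t_i))$ and satisfies

$$
\dot e+(i\tilde H+\mathcal D)e=\rho,\qquad \rho=\left(im^*(X^B+Y^B),\ \dot Y+ivY\right),
$$

where the superscript selects the bright component. We estimate the terms of $\rho$ in three groups.

1. Equation (A2) gives $\|X_0^B\|\lesssim\Gamma\lambda h/\Omega_0^2$ and $\|X_1^B\|\lesssim\Lambda h/\sigma\le k\sqrt{\Gamma\gamma'}\,h/\Omega_0$. The mean of $m^*X^B$ is therefore $\lesssim\Gamma k^2h$, and the rest is $\lesssim ak\sqrt{\Gamma\gamma'}\,h$.
2. The terms $\dot Y$ and $m_0^*Y^B$ are $\lesssim\omega akh$.
3. The means of $vY$ and $m_1Y^B$ involve only $Y_1$, and are $\lesssim\omega akh$. The rest of these two terms is $\lesssim\sigma akh$.

Hence $\rho=\rho'+\rho''$, where $\rho''$ has zero mean and

$$
\|\rho'\|\lesssim(\Gamma k^2+\omega ak)h,\qquad \|\rho''\|\lesssim ak\left(\sqrt{\Gamma\gamma'}+\sigma\right)h.
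$$

On functions of zero mean we have $\mathcal D\ge\gamma$, so

$$
\frac{d}{dt}\|e\|^2+\langle e,\mathcal De\rangle\le2\|e\|\|\rho'\|+\tau_c\|\rho''\|^2 .
$$

Integrating this inequality, and first bounding $\sup\|e\|$, gives

$$
\begin{aligned}
\mathcal M[e]&\lesssim\|e(t_i)\|+\int\|\rho'\|dt+\left(\tau_c\int\|\rho''\|^2dt\right)^{1/2}\\
&\lesssim ak+\Sigma^2+a\Sigma\left(\sqrt{\gamma'\tau_c}+\sigma\sqrt{\tau_c/\Gamma}\right)\lesssim\eta\Sigma .
\end{aligned}\tag{A5}
$$

Equations (A1) and (A3)–(A5), with the triangle inequality, prove Eq. (24).

For $u=0$ we use a window $|t|\le L$ with $e^{-\lambda L}\le a\min(1,\Sigma)$. Now $h=\operatorname{sech}\lambda t$, so the endpoint values of $X$ are $\lesssim ak$ and are absorbed in the estimates above. At the endpoints, $|D\rangle$ differs from $|1\rangle$ and $-|3\rangle$ by at most $e^{-\lambda L}$. Since the propagator is a contraction, $\sqrt{1-F}$ is 1-Lipschitz in the initial unit vector and in the target unit vector. The mismatch thus adds at most $2\eta\Sigma$, and Eq. (24) holds again.
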